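\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Optimal packings of rainbow Hamilton cycles]{Optimal packings of rainbow Hamilton cycles in random graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random digraph process on $n$ vertices in which each edge receives an independent, uniformly random colour from a set of exactly $n$ colours. The number of edge-disjoint rainbow Hamilton cycles cannot exceed the minimum in-degree, the minimum out-degree, or the number of edges of the rarest colour. We show that, asymptotically almost surely, it equals the least of these three numbers at every step $m\ge n\log^{1000}n$. With $n-1$ colours, there are as many edge-disjoint rainbow Hamilton paths as there are edges of the rarest colour. In this range, this answers a question of Bal, Bennett, Cooper, Frieze and Pra\l{}at on packing rainbow arborescences. We prove the corresponding results for the random graph process and for regular pseudorandom graphs and digraphs. Earlier results on packing rainbow Hamilton cycles in random graphs were approximate and needed a large multiple of $n$ colours.
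\end{abstract}

\maketitle

\section{Introduction and the main result}

A subgraph of an edge-coloured graph is \textbf{rainbow} if no colour is repeated on its edges. A good deal is known about when a randomly coloured random graph has one rainbow spanning subgraph of a given kind. Following Cooper and Frieze~\cite{CF}, Frieze and Loh~\cite{FL} showed that $(\frac12+o(1))n\log n$ edges and $(1+o(1))n$ colours a.a.s.\ give a rainbow Hamilton cycle.\footnote{Asymptotics refer to $n\to\infty$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$, and \textbf{with very high probability} (\textbf{w.v.h.p.}) if its probability is $1-n^{-\omega(1)}$. We take union bounds over polynomially many events of the second kind without comment.} Bal and Frieze~\cite{BF} and Ferber~\cite{Fer} showed that exactly $n$ colours suffice with $O(n\log n)$ edges. Pseudorandom graphs with no spare colours were recently studied by Aigner-Horev, Hefetz, Person and Trushkin~\cite{AHPT}. Frieze and McKay~\cite{FM} found the hitting time for a rainbow spanning tree, and Bal, Bennett, Cooper, Frieze and Pra\l{}at~\cite{BBCFP} found it for a rainbow arborescence when there are $(1+o(1))n$ colours. The latter paper ends by asking how many edge-disjoint rainbow spanning trees or arborescences there are. The same question for Hamilton cycles is among the problems in Frieze's survey~\cite{Fri}.

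\medskip

Without colours, the packing problem has an exact answer. By results of Knox, K\"uhn and Osthus~\cite{KKO}, Krivelevich and Samotij~\cite{KS}, and K\"uhn and Osthus~\cite{KO}, the random graph $G(n,p)$ a.a.s.\ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles. For random digraphs, Ferber, Kronenberg and Long~\cite{FKL} obtained an asymptotically optimal packing and Ferber and Mond~\cite{FMo} an optimal one, in both cases down to polylogarithmic average degree. Much less is known with colours. For $np\gg\log n$, Ferber, Kronenberg, Mousset and Shikhelman~\cite{FKMS} found $(1-o(1))np/46$ edge-disjoint rainbow Hamilton cycles in $G(n,p)$ using $23n$ colours. Ferber and Krivelevich~\cite{FK} found $(1-\eta)np/2$ of them using $C(\eta)n$ colours.

\bigskip

In this paper we find the exact answer when there are no spare colours at all. Order the edges of the complete digraph on $V=[n]$ uniformly at random, and let $\D(n,m)$ consist of the first $m$ of them. This is the \textbf{random digraph process}. The \textbf{random graph process} $\G(n,m)$ is obtained from $K_n$ in the same way. A graph or digraph is \textbf{randomly coloured} if its edges receive independent, uniformly random colours from a set of $q$ colours. Paths and cycles in digraphs are always directed. An \textbf{arborescence} is a rooted spanning tree whose edges are directed away from the root.

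We write $\delta$, $\delta^+$ and $\delta^-$ for the minimum degree, out-degree and in-degree, and
$$
\kappa=\text{the number of edges of the rarest colour}.
$$
If $q=n$, a rainbow Hamilton cycle uses every colour, so at most $\kappa$ such cycles can be edge-disjoint. The degrees give the usual further bounds. Our main result says that nothing else gets in the way.

\begin{theorem}\label{thm:main}
Colour the random digraph and graph processes randomly with $q$ colours. A.a.s.\ the following holds simultaneously for all $m\ge n\log^{1000}n$.
\begin{enumerate}
\item If $q=n$, the maximum number of edge-disjoint rainbow Hamilton cycles is
$$
\min\{\delta^+,\delta^-,\kappa\}\ \text{ in }\D(n,m),\qquad\text{and}\qquad \min\{\lfloor\delta/2\rfloor,\kappa\}\ \text{ in }\G(n,m).
$$
\item If $q=n-1$, the maximum number of edge-disjoint rainbow Hamilton paths is $\kappa$, both in $\D(n,m)$ and in $\G(n,m)$.
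\end{enumerate}
\end{theorem}

A Hamilton path is an arborescence, and when $q=n-1$ a rainbow arborescence uses every colour. This gives the following answer to the question from~\cite{BBCFP}.

\begin{corollary}
If $q=n-1$, then a.a.s., for all $m\ge n\log^{1000}n$, the maximum number of edge-disjoint rainbow arborescences in $\D(n,m)$ is $\kappa$.
\end{corollary}

We have not tried to optimize the exponent $1000$, and the proof does not reach $m$ of order $n\log n$. It does apply to many fixed graphs, including complete graphs and digraphs. Let $e_G(X,Y)$ be the number of pairs $(u,v)\in X\times Y$ such that $uv$ is an edge of $G$.

\begin{theorem}\label{thm:pseudo}
Let $G$ be a $D$-regular graph or digraph on $V$, where $D\ge2\log^{1000}n$, and suppose that
$$
\Big|e_G(X,Y)-\frac Dn|X||Y|\Big|\le\frac{D\sqrt{|X||Y|}}{\log^{30}n}\qquad\text{for all }X,Y\subseteq V.
$$
When $G$ is randomly coloured, it a.a.s.\ has $\kappa$ edge-disjoint rainbow Hamilton cycles if $q=n$, and $\kappa$ edge-disjoint rainbow Hamilton paths if $q=n-1$.
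\end{theorem}

\bigskip

From now on $L=\log n$. We will use the following form of the Chernoff bound. Its second inequality also holds for Poisson random variables.

\begin{lemma}[\textbf{Chernoff Bound}]
Let $Z$ be a sum of independent random variables with values in $[0,1]$, and let $\E Z\le\mu$. For $y>0$,
$$
\Prob(|Z-\E Z|\ge y)\le2\exp\Big(-\frac{y^2}{2\mu+y}\Big),\qquad
\Prob(Z\le \E Z-y)\le\exp\Big(-\frac{y^2}{2\mu}\Big).
$$
\end{lemma}

In particular, if $\mu\ge L^2$ then $|Z-\E Z|\le L\sqrt\mu$ w.v.h.p. Also, for $0<\eta\le1$,
\begin{equation}\label{eq:upper}
\Prob\big(Z\ge(1+\eta)\mu+y\big)\le2\exp(-\eta y/3).
\end{equation}

We need three further results. The first is a case of a theorem of Molloy and Reed~\cite[Theorem~2]{MR}, in the form quoted in~\cite{EGJ}. The \textbf{codegree} of a hypergraph is the largest number of edges containing two given vertices.

\begin{theorem}\label{thm:MR}
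Let $\Delta$ be sufficiently large. The edges of a $3$-uniform hypergraph with maximum degree at most $\Delta$ and codegree at most $\Delta^{1/4}$ can be partitioned into at most $\Delta+\Delta^{3/4}\log^5\Delta$ matchings.
\end{theorem}

The second is the case $\alpha=1/10$ of a theorem of Ferber, Nenadov, Noever, Peter and \v Skori\'c~\cite[Theorem~3.2]{FNNPS}.

\begin{theorem}\label{thm:ham}
Let $h$ be sufficiently large and $p=\omega(\log^8h/h)$. A digraph on $h$ vertices is Hamiltonian provided that
\begin{enumerate}
\item all in-degrees and out-degrees are at least $0.7hp$;
\item $e(X,X)\le|X|\log^{2.1}h$ whenever $|X|\le(\log^2h)/p$;
\item $e(X,Y)\le1.05p|X||Y|$ whenever $X,Y$ are disjoint and $|X|,|Y|\ge(\log^{1.1}h)/p$.
\end{enumerate}
\end{theorem}

The third is due to Frankston, Kahn, Narayanan and Park~\cite{FKNP}.

\begin{theorem}\label{thm:spread}
There is a constant $C_0$ with the following property. Let $S$ be a random $h$-element subset of a finite set $\Omega$, where $h\ge2$, and suppose that $\Prob(T\subseteq S)\le\theta^{|T|}$ for all $T\subseteq\Omega$. Keep each element of $\Omega$ independently with probability $\min\{1,C_0\theta\log h\}$. With probability at least $1/2$, the set kept contains a possible value of $S$.
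\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Overview}

We view a coloured directed edge as a triple made of its tail, its head and its colour. A rainbow Hamilton cycle is then a special kind of perfect matching in a $3$-uniform hypergraph with degrees close to $d=m/n$. An optimal packing leaves a typical degree of only about $\sqrt{d\log n}$, which is far below the error term in Theorem~\ref{thm:MR}. We therefore build the packing in many rounds.

Before starting, we set aside some sets of edges, called ``reservoirs'', whose colours are hidden. In a round, Theorem~\ref{thm:MR} splits most of the exposed edges into rainbow systems of long paths. We then damage these systems by deleting a few edges at random. As a result, different systems have nearly unrelated needs, and one reservoir can complete all of them to rainbow Hamilton cycles. A complete cycle lowers every degree by exactly one, so the errors coming from Theorem~\ref{thm:MR} do not accumulate. All unused edges are passed to the next round, where they need only be nearly regular and have small codegree.

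We pause when the remaining degree is of order $d^{4/5}$. By then, we have seen enough colours to identify the few ``low'' vertices and colours that may limit the packing. We discard surplus edges to make the degrees equal up to an error much smaller than $\sqrt d$, and then resume the rounds. For the last few cycles we first share out edges at the low vertices and colours. We complete these cycles from one more reservoir, which the other vertices and colours can afford to leave mostly unused. Undirected graphs are handled by orienting them.

Some of the ingredients come from earlier work. Passing the leftover of an approximate packing to a new round is the strategy of Knox, K\"uhn and Osthus~\cite{KKO}. Building long paths through layers and completing them after contraction is in the spirit of~\cite{FKL}. Applying Theorem~\ref{thm:spread} to rainbow structures goes back to Bell, Frieze and Marbach~\cite{BFM}; see also Han and Yuan~\cite{HY}. The coupling in Lemma~\ref{lem:complete} is that of McDiarmid~\cite{McD}, which was applied to rainbow problems in~\cite{FK,Fer}.

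\subsection{Proof}

Throughout, $q\in\{n-1,n\}$, digraphs have no loops or repeated edges, and
$$
\gamma=L^{-14},\qquad \eps=\gamma^3=L^{-42}.
$$
Each vertex $v$ gives two \textbf{points}, the \textbf{tail} $v^+$ and the \textbf{head} $v^-$. Each colour is also a point. An edge $uv$ of colour $c$ \textbf{contains} the points $u^+$, $v^-$ and $c$. Thus a coloured digraph $H$ is a $3$-uniform hypergraph on the points, and the degree $\deg_H(x)$, the codegree and matchings refer to this hypergraph. We write $N_H(u^+)=\{v^-:uv\in H\}$ and $N_H(v^-)=\{u^+:uv\in H\}$.

A matching is a rainbow union of vertex-disjoint paths and cycles. If it has no cycles, we call it a \textbf{path system}. A path system with $n-h$ edges partitions $V$ into $h$ paths, some of which may be single vertices.

A \textbf{tour} is a rainbow Hamilton cycle if $q=n$, and a rainbow Hamilton path if $q=n-1$. A tour covers every point exactly once, except that a path \textbf{misses} one head and one tail. When $q=n-1$ we introduce an $n$th colour, which appears on no real edge and is ignored in all statements about degrees. A \textbf{dummy edge} is an ordered pair of distinct vertices given this colour. Deleting the dummy edge from a rainbow Hamilton cycle leaves a tour. In either case there are now $n$ colours, so a path system with $h$ paths leaves exactly $h$ tails, $h$ heads and $h$ colours uncovered.

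\medskip

For $r\ge L^{100}$, an \textbf{$r$-reservoir} is a digraph $R$ on $V$ in which every tail and head has degree $r+O(L\sqrt r)$ and
\begin{equation}\label{eq:res}
e_R(X,Y)\le(1+o(1))\frac rn|X||Y|+O(rL^{-30})(|X|+|Y|)\qquad\text{for all }X,Y\subseteq V.
\end{equation}
All error terms are uniform over the points and sets concerned. If an $r$-reservoir is randomly coloured, then by the Chernoff bound w.v.h.p.\ every colour also has degree $r+O(L\sqrt r)$.

\begin{claim}\label{claim:split}
Let $R$ be an $r$-reservoir, and let $r_1,\dots,r_J\ge L^{100}$ have sum at most $r$. Independently put each edge of $R$ into at most one of $R_1,\dots,R_J$, choosing $R_j$ with probability $r_j/r$. Then w.v.h.p.\ each $R_j$ is an $r_j$-reservoir.
\end{claim}

\begin{proof}
The degree condition follows from the Chernoff bound. For non-empty $X,Y$, apply~\eqref{eq:upper} to $e_{R_j}(X,Y)$ with $\eta=1/L$ and $y=L^3(|X|+|Y|)$, noting that $L^3\le r_jL^{-30}$. The total failure probability is at most $\sum_{i,i'\ge1}2n^{i+i'}\exp(-L^2(i+i')/3)=n^{-\omega(1)}$.
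\end{proof}

Applications of this claim will be nested only a bounded number of times, so the implicit constants stay bounded.

\bigskip

Our first lemma completes many path systems from a single reservoir.

\begin{lemma}\label{lem:complete}
Let $R$ satisfy~\eqref{eq:res} with $r\ge L^{100}$, and let $W$ be a set of at most $n$ colours. Let $P_1,\dots,P_t$ be path systems, where $t\le n$ and $P_i$ has $h_i\ge\gamma n/2$ paths. Let $U_i$ be the set of points not covered by $P_i$. Suppose that all colours in each $U_i$ belong to $W$, and that
\begin{enumerate}
\item $|N_R(x)\cap U_i|\ge0.8rh_i/n$ for every $i$ and every tail or head $x\in U_i$;
\item for every $uv\in R$ and $c\in W$,
$$
\sum_{i\,:\,u^+,v^-,c\in U_i}(n/h_i)^2\le rL^{-13}.
$$
\end{enumerate}
Colour $R$ independently and uniformly from $W$. Then w.v.h.p.\ there are disjoint sets $Q_1,\dots,Q_t\subseteq R$ such that each $P_i\cup Q_i$ is a rainbow Hamilton cycle.
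\end{lemma}

\begin{proof}
After colouring an edge of $R$, we offer it to at most one index. Each $i$ for which $U_i$ contains all three points of the edge is chosen with probability $L^{13}(n/h_i)^2/r$. This is possible by~(ii), and we do it independently for different edges. It suffices to show that, for a fixed $i$, w.v.h.p.\ the edges offered to $i$ complete $P_i$.

Write $h=h_i$, and let $W_i$ be the set of $h$ colours in $U_i$. Let $\Gamma$ be the digraph whose vertices are the paths of $P_i$, with an edge from one path to another if $R$ has an edge from the last vertex of the former to the first vertex of the latter. We need a rainbow Hamilton cycle of $\Gamma$ with colours in $W_i$.

Put $p=L^9/h$ and $\beta=pn/r$, so that $\beta\le2L^{23}/r$. Form $\Gamma_\beta$ by keeping each edge of $\Gamma$ independently with probability $\beta$. By~(i), each in-degree and out-degree of $\Gamma_\beta$ has expectation at least $0.8L^9-1$, so a.a.s.\ all are at least $0.7hp$. By~\eqref{eq:res},
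$$
\E\, e_{\Gamma_\beta}(X,Y)\le(1+o(1))p|X||Y|+o(|X|+|Y|).
$$
Using~\eqref{eq:upper} with $\eta=0.01$ and $y=1000L(|X|+|Y|)$, and a union bound, we see that a.a.s.
$$
e_{\Gamma_\beta}(X,Y)\le1.02p|X||Y|+O(L)(|X|+|Y|)\qquad\text{for all }X,Y.
$$
Since $\log h\sim L$, this implies conditions (ii) and (iii) of Theorem~\ref{thm:ham}. Hence $\Gamma_\beta$ is Hamiltonian with probability at least $1/2$.

Condition on this event, choose a Hamilton cycle of $\Gamma_\beta$, and colour it by a uniformly random bijection with $W_i$. The result is a random $h$-element subset $S$ of $\Omega=E(\Gamma)\times W_i$. For $T\subseteq\Omega$ with $1\le|T|=j\le h$,
$$
\Prob(T\subseteq S)\le2\beta^j\,\frac{(h-j)!}{h!}\le\Big(\frac{6\beta}{h}\Big)^j.
$$
Now apply Theorem~\ref{thm:spread} to $\lceil L^2\rceil$ independent random subsets of $\Omega$, and take their union. It follows that if each pair in $\Omega$ is kept independently with probability
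$$
\rho=\frac{L^4\beta}{h}=\frac{L^{13}n}{rh^2},
$$
then w.v.h.p.\ the pairs kept contain a rainbow Hamilton cycle of $\Gamma$. Call this the product model.

In the real model, each edge of $\Gamma$ is independently offered to $i$ in at most one colour. It is offered in any given colour of $W_i$ with probability $L^{13}(n/h)^2/(r|W|)\ge\rho$. Pass from the product model to the real model one edge at a time. When changing the rule for an edge $e$, condition on the outcomes for all other edges. If these do not already give a rainbow Hamilton cycle, let $b$ be the number of colours in which $e$ would complete one. The chance of success is at most $b\rho$ under the old rule and at least $b\rho$ under the new rule. So the probability of success never decreases, and the lemma follows.
\end{proof}

\bigskip

The next lemma carries out one round. Note that it assumes nothing about $H$ beyond its degrees and codegree.

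\begin{lemma}\label{lem:round}
Let $L^{250}\le\Delta\le n$, and let $t\le\Delta/2$ be a positive integer. Let $H$ be a coloured digraph with codegree at most $2L$ in which every point has degree between $(1-\eps)\Delta$ and $(1+\eps)\Delta$. Let $R$ be a randomly coloured $r$-reservoir, edge-disjoint from $H$, with $r\ge\Delta/60$. Then w.v.h.p.\ $H\cup R$ contains $t$ edge-disjoint tours such that each point is missed by at most $L^{15}$ of them.
\end{lemma}

\begin{proof}
We first find large matchings without short cycles. Take a prime $\ell$ with $1/\eps\le\ell\le2/\eps$, and a uniformly random map $\phi:V\to\mathbb Z_\ell$. For $j\in\mathbb Z_\ell$, let
$$
H_j=\{uv\in H:\phi(v)-\phi(u)=j\}.
$$
The edges containing a given tail or head form a star. The edges of a given colour meet each vertex at most $4L$ times, so they split into at most $8L$ sets of vertex-disjoint edges. Within such a star or set, the differences $\phi(v)-\phi(u)$ are independent and uniform. By the Chernoff bound we may therefore fix $\phi$ so that, for all $j$ and all points $x$,
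$$
\deg_{H_j}(x)\le(1+\eps)\Delta/\ell+O(L^2\sqrt\Delta)\le(1+2\eps)\Delta/\ell.
$$
Since $(\Delta/\ell)^{1/4}\ge L^{52}/2$, Theorem~\ref{thm:MR} partitions each $H_j$ with $j\ne0$ into at most $(1+3\eps)\Delta/\ell$ matchings. Every cycle in one of these matchings has length divisible by $\ell$.

Altogether we have at most $(1+3\eps)\Delta$ matchings. A point $x$ is covered by $\deg_H(x)-\deg_{H_0}(x)\ge(1-3\eps)\Delta$ of them, and so it is left uncovered by at most $6\eps\Delta$. Counting uncovered tails, we see that at most $\Delta/4$ of the matchings have fewer than $(1-24\eps)n$ edges. Choose $M_1,\dots,M_t$ from the others.

Now mark each edge of $M_i$ independently with probability $\gamma$. In addition, mark one uniformly random edge on each cycle of $M_i$. Do this independently for each $i$. Deleting the marked edges leaves a path system $P_i$. Let $h_i$ and $U_i$ be as in Lemma~\ref{lem:complete}. As $M_i$ has at most $\eps n$ cycles, w.v.h.p.\ $h_i=(1+o(1))\gamma n$. For a tail or head $x$, no two points of $N_R(x)$ lie in the same edge of $M_i$. Hence w.v.h.p.
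\begin{equation}\label{eq:nbrs}
|N_R(x)\cap U_i|\ge(1-o(1))\gamma r.
\end{equation}

Next, fix a tail, a head and a colour. There are at most $18\eps\Delta$ indices $i$ for which $M_i$ leaves one of these points uncovered. There are at most $6L$ for which two of them lie in the same edge of $M_i$. For every other $i$, they lie in three different edges of $M_i$, and all three edges are marked with probability at most $\gamma^3+3/\ell\le4\eps$. So w.v.h.p.\ only $O(\eps\Delta)$ of the sets $U_i$ contain all three points. The sum in Lemma~\ref{lem:complete}(ii) is therefore
\begin{equation}\label{eq:load}
O(\eps\Delta/\gamma^2)=O(\gamma r)=o(rL^{-13}).
\end{equation}
Fix a marking with all of these properties.

If $q=n-1$, add to each $P_i$ in turn a dummy edge joining two of its paths. We avoid tails and heads that are already in $\lfloor L^{15}\rfloor$ dummy edges, which is possible since there are only $O(n/L^{15})=o(\gamma n)$ of them. This does not affect~\eqref{eq:nbrs} or~\eqref{eq:load}. We have not looked at the colours of $R$, so Lemma~\ref{lem:complete} now gives the required tours.
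\end{proof}

\bigskip

By repeating rounds, we can continue until the remaining degree is within a polylogarithmic factor of the initial irregularity.

\begin{lemma}\label{lem:iterate}
Let $K,K'$ be integers with $L^{300}\le K'\le K\le n$. Let $R$ be a randomly coloured $r$-reservoir with $K/10\le r\le K$. Let $H$ be a coloured digraph, edge-disjoint from $R$, with codegree at most $L$. Suppose that $|\deg_H(x)-(K-r)|\le E$ for every point $x$, where
$$
E+L\sqrt K\le K'L^{-43}.
$$
Then w.v.h.p.\ $H\cup R$ contains $K-K'$ edge-disjoint tours such that each point is missed by $O(L^{16})$ of them.
\end{lemma}

\begin{proof}
Put $K_0=K$ and $K_{j+1}=\max\{K',\lceil3K_j/4\rceil\}$, and let $J=O(L)$ be the first index with $K_J=K'$. For $j<J$ let $r_j=K_j/60$, so that $\sum_{i\ge j}r_i\le K_j/12$. By Claim~\ref{claim:split} we can fix disjoint $r_j$-reservoirs $R_j\subseteq R$. W.v.h.p.\ every colour has degree $r+O(L\sqrt r)$ in $R$ and $r_j+O(L\sqrt{r_j})$ in $R_j$. Also, a given tail or head lies in more than $L$ edges of a given colour with probability at most
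\begin{equation}\label{eq:codeg}
\binom{n}{\lceil L\rceil}q^{-\lceil L\rceil}=n^{-\omega(1)}.
\end{equation}
So w.v.h.p.\ $H\cup R$ has codegree at most $2L$.

In round $j$ we find $K_j-K_{j+1}$ tours. Before this round we expose all colours outside $R_j,\dots,R_{J-1}$. Let $H^{(j)}$ consist of the exposed edges of $H\cup R$ that are not yet in a tour. Suppose that the earlier rounds succeeded and that the events above hold. Then every point $x$ satisfies
\begin{align*}
\deg_{H^{(j)}}(x)&=\deg_H(x)+\deg_R(x)-\sum_{i\ge j}\deg_{R_i}(x)-(K-K_j)+O(L^{16})\\
&=\Delta_j+O(E+L\sqrt K+L^{16}),
\end{align*}
where $\Delta_j=K_j-\sum_{i\ge j}r_i$ lies between $11K_j/12$ and $K_j$. The error is $o(\eps\Delta_j)$. Moreover, $r_j\ge\Delta_j/60$ and $K_j-K_{j+1}\le\Delta_j/2$. So $H^{(j)}$ and $R_j$ satisfy the hypotheses of Lemma~\ref{lem:round}.

Whether these hypotheses hold depends only on what has been exposed before round $j$. Conditional on any such history for which they hold, $R_j$ is still randomly coloured, and the round succeeds w.v.h.p. A union bound over the rounds finishes the proof.
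\end{proof}

\bigskip

We now list the properties of the uncoloured digraph that we need. Let $G$ be a digraph on $V$ with $dn$ edges, where $d\ge L^{1000}$. Put
$$
s=\frac{\sqrt d}{L},\qquad \tau=d-\sqrt{2d(L-3\log L)}.
$$
We say that $G$ is \textbf{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] Every tail and head has degree $d+O(L\sqrt d)$.
\item[(A2)] Only $O(L^4)$ tails and heads have degree at most $\tau+2s$.
\item[(A3)] $G$ contains a $d_0$-reservoir $G_0$, with $d_0\ge d/4$, such that for every tail or head $x$,
$$
\Big|\sum_{y\in N_{G_0}(x)}(\deg_G(y)-d)\Big|\le d^{5/4}.
$$
\end{itemize}
The value of $\tau$ is chosen so that
\begin{equation}\label{eq:tail}
\exp\Big(-\frac{(d-\tau+O(s))^2}{2d+O(1)}\Big)=(1+o(1))\frac{L^3}{n}.
\end{equation}

\begin{claim}\label{claim:colours}
If $G$ is randomly coloured, then w.v.h.p.
\begin{enumerate}
\item the codegree is at most $L$, and every colour has degree $d+O(L\sqrt d)$;
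\item at most $L^4$ colours have degree at most $\tau+2s$;
\item $\kappa\le\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from~\eqref{eq:codeg} and the Chernoff bound. The degrees of the colours are independent Poisson variables with mean $dn/q\in[d,d+1]$, conditioned on having sum $dn$. This event has probability $\Omega(1/n)$, so it is enough to prove (ii) and (iii) for the independent variables.

By the Chernoff bound and~\eqref{eq:tail}, each variable is at most $\tau+2s$ with probability at most $2L^3/n$. So (ii) fails with probability at most
\begin{equation}\label{eq:few}
\binom{n}{\lceil L^4\rceil}\Big(\frac{2L^3}{n}\Big)^{\lceil L^4\rceil}=n^{-\omega(1)}.
\end{equation}
By Stirling's formula and~\eqref{eq:tail}, each integer in $[\tau-s,\tau]$ is taken with probability $\Theta(d^{-1/2}L^3/n)$. Here we use $(d-\tau+s)^3=o(d^2)$. Hence each variable is at most $\tau$ with probability $\Omega(L^2/n)$, and (iii) fails with probability $\exp(-\Omega(L^2))$.
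\end{proof}

\bigskip

We can now construct an optimal packing.

\begin{proposition}\label{prop:pack}
Let $G$ be admissible and randomly coloured. Let $k=\min\{\delta^+,\delta^-,\kappa\}$ if $q=n$, and $k=\kappa$ if $q=n-1$. Then w.v.h.p.\ $G$ contains $k$ edge-disjoint tours.
\end{proposition}

\begin{proof}
Put
$$
a=d^{4/5},\qquad \xi=L\sqrt a,\qquad\text{so that}\quad \xi\le sL^{-98}.
$$
Using Claim~\ref{claim:split}, choose disjoint reservoirs $R,A,B,R',F\subseteq G_0$ with parameters $d/5,a,a,a,s$, respectively. We may also assume that for every tail or head $x$,
\begin{equation}\label{eq:balance}
\sum_{y\in N_A(x)}(\deg_G(y)-d)=O(a\xi).
\end{equation}
Indeed, over the random choice of $A$ this sum has expectation $O(ad^{1/4})$ by (A3). Its terms are $O(L\sqrt d)$ by (A1). Applying the Chernoff bound to the positive and negative terms separately, we see that w.v.h.p.\ it deviates from its expectation by $O(L^2\sqrt{ad})=o(a\xi)$.

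Fix these reservoirs. W.v.h.p.\ the colouring satisfies Claim~\ref{claim:colours}, and every colour has degree $r+O(L\sqrt r)$ in each of the five reservoirs, where $r$ is its parameter. As in Lemma~\ref{lem:iterate}, we do not condition on this event. We use it only to show that w.v.h.p.\ the colours exposed so far have the properties needed for the next step.

\medskip\noindent\textbf{Step 1: choosing some ends.}
If $q=n$, put $k_0=0$ and go to Step~2. Otherwise, call a tail or head $x$ \textbf{deficient} if $\deg_G(x)<\tau$. For each deficient $x$ take $\lceil\tau-\deg_G(x)\rceil$ dummy edges containing $x$. By (A1) and (A2) their total number is $k_0=O(L^5\sqrt d)=o(n)$, so we may choose their other ends to be all different. Regard each dummy edge as a path system. Since $k_0=o(aL^{-13})$, Lemma~\ref{lem:complete} applied to $B$ gives $k_0$ edge-disjoint tours.

\medskip\noindent\textbf{Step 2: most of the tours.}
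Expose all colours outside $R,A,R',F$. In the exposed unused edges, every point has degree $d-d/5-2a+O(L^5\sqrt d)$. Apply Lemma~\ref{lem:iterate} to these edges and $R$, with $K=\lfloor d-2a\rfloor$ and $K'=\lfloor a\rfloor$. This brings the number of tours to
$$
k_1=d-3a+O(L^5\sqrt d).
$$
All colours outside $A,R',F$ are now exposed. Let $H$ consist of the exposed unused edges, and put $g(x)=\deg_H(x)$. Let $f(x)$ be the number of all edges of $G$ containing $x$ that are unused at this moment. If $x$ is missed by $z(x)$ of the $k_1$ tours, then
\begin{equation}\label{eq:fg}
f(x)=\deg_G(x)-k_1+z(x),\qquad g(x)=f(x)-2a-s+O(\xi).
\end{equation}
Here $z(x)=0$ for colours, $z(x)=O(L\sqrt d)$ for deficient points, and $z(x)=O(L^{16})$ otherwise. Furthermore,
\begin{equation}\label{eq:target}
f(x)\ge k-k_1\qquad\text{for every point }x.
\end{equation}
This is immediate if $q=n$ or if $x$ is a colour. In the remaining case, Step~1 ensures that $\deg_G(x)+z(x)\ge\tau\ge\kappa$.

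\medskip\noindent\textbf{Step 3: levelling the degrees.}
Let $\mu=s+\min_xg(x)$. Call a point $x$ \textbf{low} if $g(x)<\mu$. If one point of a vertex is low, we declare its other point low as well. Let $\Lambda$ be the set of low points and $\lambda=|\Lambda|$. If $g(x)<\mu$, then comparing $x$ with a rarest colour in~\eqref{eq:fg} gives
$$
\deg_G(x)\le\kappa+s+O(\xi)\le\tau+2s.
$$
So $\lambda=O(L^4)$, by (A2) and Claim~\ref{claim:colours}. Define the \textbf{surplus} of a point by
$$
\sigma(x)=\begin{cases}g(x)-\mu+s&\text{if }x\in\Lambda,\\ g(x)-\mu&\text{otherwise.}\end{cases}
$$
It is never negative. We will discard about $\sigma(x)$ edges of $A$ at each point $x$.

Put $\sigma_0=d-k_1-2a-s-\mu$. By~\eqref{eq:fg} we have $\sigma_0=d-k_1-\min_xf(x)-s+O(\xi)$. Since $k_1+\min_xf(x)$ lies between $d-O(L\sqrt d)$ and $\tau$, it follows that
$$
\sqrt d\le\sigma_0=O(L\sqrt d),\qquad \mu=(1+o(1))a.
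$$
Again by~\eqref{eq:fg},
$$
\sigma(x)=\sigma_0+(\deg_G(x)-d)+O(\xi),
$$
except at the $O(L^4)$ low or deficient points, where the error is $O(L\sqrt d)$. In particular, $\sigma(x)=O(L\sqrt d)$ for all $x$. The degrees of the colours sum to $dn$, and so do those of the tails. Together with~\eqref{eq:balance}, this shows that each of
\begin{equation}\label{eq:averages}
\frac1q\sum_{\text{colours }c}\sigma(c),\qquad \frac1q\sum_{u\in V}\sigma(u^+),\qquad \frac1a\sum_{y\in N_A(x)}\sigma(y)
\end{equation}
equals $\sigma_0+O(\xi)$, where $x$ is any tail or head. These conclusions about $\sigma$ and $\sigma_0$ concern exposed colours only.

Now expose the colours of $A$. Independently discard each edge $uv\in A$, of colour $c$ say, with probability
$$
\frac{\sigma(u^+)\sigma(v^-)\sigma(c)}{a\sigma_0^2}=o(1).
$$
Average over both the colouring of $A$ and the discarding. The expected numbers of edges discarded at a tail or head $x$ and at a colour $c$ are, respectively,
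$$
\frac{\sigma(x)}{qa\sigma_0^2}\sum_{y\in N_A(x)}\sigma(y)\sum_{c'}\sigma(c')
\qquad\text{and}\qquad
\frac{\sigma(c)}{qa\sigma_0^2}\sum_{u\in V}\sigma(u^+)\sum_{y\in N_A(u^+)}\sigma(y).
$$
By~\eqref{eq:averages}, the expectation at any point $x$ is $\sigma(x)(1+O(\xi/\sigma_0))=\sigma(x)+O(L\xi)$. Different edges are independent, so w.v.h.p.\ the number discarded at $x$ is also $\sigma(x)+O(L\xi)$.

Next, reveal which edges of $F$ contain a low point, and expose their colours. Call this set $F_\Lambda$, and put $F'=F\setminus F_\Lambda$. The colours of $F'$ remain independent and uniform among the real colours that are not low. A low point has degree $s+O(\xi)$ in $F_\Lambda$, and any other point has degree at most $\lambda L$. Let $H'$ consist of $H$, $F_\Lambda$ and the edges of $A$ that were not discarded. By the definition of $\sigma$,
$$
\deg_{H'}(x)=\mu+a+O(L\xi)\qquad\text{for every point }x.
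$$

\medskip\noindent\textbf{Step 4: all but a few tours.}
Apply Lemma~\ref{lem:iterate} to $H'$ and $R'$, this time with
$$
K=\lfloor\mu+2a\rfloor=(3+o(1))a,\qquad K'=\lfloor sL^{-14}\rfloor.
$$
This is allowed because $E+L\sqrt K=O(L\xi)=O(sL^{-97})$. We obtain $K-K'$ more tours. Everything outside $F'$ is now exposed, so we know the number
$$
t=\min_{x\in\Lambda}f(x)-(K-K').
$$
Every low point lies in at least $t$ unused edges of $G$, where discarded edges count as unused. None of these edges is in $F'$. By~\eqref{eq:target}, it suffices to find $t$ more tours. Since $g$ attains its minimum on $\Lambda$, equation~\eqref{eq:fg} gives $\min_{x\in\Lambda}f(x)=K+O(\xi)$. Hence
$$
t=(1+o(1))sL^{-14}\ge L^{400}.
$$

\medskip\noindent\textbf{Step 5: the last tours.}
We first form edge-disjoint path systems $P_1,\dots,P_t$, each covering $\Lambda$, from unused edges that contain a low point. Each will therefore have at most $\lambda$ edges. At most $\lambda^2L<t$ unused edges contain two or more low points. Start by putting these into different systems. Then treat the points $x\in\Lambda$ one at a time, adding only edges whose sole low point is $x$.

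Suppose that $b\le\lambda L$ of the starting edges contain $x$. When the turn of $x$ comes, exactly $t-b$ systems do not cover it. Choose $t-b$ unused edges whose sole low point is $x$. Call a vertex or colour \textbf{ordinary} if it has no low point. Say that a chosen edge $e$ \textbf{fits} one of these systems $P$ if no ordinary vertex or colour of $e$ appears on an edge of $P$. In that case $P\cup\{e\}$ is a matching. It has no cycle, because at least one end of $e$ is ordinary and hence isolated in $P$.

The vertices and colours on the edges of $P$ account for at most $5\lambda$ points, so by the codegree bound at most $5\lambda L$ chosen edges fail to fit $P$. The ordinary vertices and colours of $e$ account for at most four points, each lying in at most $\lambda L$ edges that meet $\Lambda$. So $e$ fails to fit at most $4\lambda L$ systems. The bipartite graph of fitting pairs thus has both parts of size $t-b$ and minimum degree at least $(t-b)/2$. By Hall's theorem it has a perfect matching, and we add the edges accordingly. After all low points have been treated, we have the required systems. If $q=n-1$, add to each of them a dummy edge between two of its isolated vertices.

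Finally, apply Lemma~\ref{lem:complete} to $F'$, with $r=s$ and with $W$ the set of real colours that are not low. The digraph $F'$ inherits~\eqref{eq:res} from $F$. An uncovered tail or head is not low, so it has at least $(1-o(1))s-\lambda L$ neighbours in $F'$, and at most $\lambda+1$ of them are covered. This gives condition~(i). Condition~(ii) holds since $h_i=(1-o(1))n$ and $t=o(sL^{-13})$. We obtain the last $t$ tours, and the proposition is proved.
\end{proof}

\bigskip

It remains to check that our graphs and digraphs are covered by the proposition.

\begin{lemma}\label{lem:admissible}
Let $d=m/n\ge L^{1000}$. W.v.h.p.\ $\D(n,m)$ is admissible, and w.v.h.p.\ $\G(n,m)$ has an admissible orientation with $\delta^+,\delta^-\ge\lfloor\delta/2\rfloor$.
\end{lemma}

\begin{proof}
We verify (A1)--(A3) in the binomial models $D(n,p)$ and $G(n,p)$, with $p$ chosen so that the expected number of edges is $m$. This suffices, since $m$ is the most likely number of edges and so occurs with probability at least $n^{-2}$.

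Let $G=D(n,p)$, and take $G_0=G$. The complete digraph is an $(n-1)$-reservoir, so by Claim~\ref{claim:split} w.v.h.p.\ $G$ is a $d$-reservoir. This includes (A1). The out-degrees are independent, as are the in-degrees, so (A2) follows from the Chernoff bound, \eqref{eq:tail} and~\eqref{eq:few}. For (A3), condition on $N=N_G(x)$, where we may assume that $|N|\le2d$. Then $\sum_{y\in N}\deg_G(y)$ has the distribution $|N|+\mathrm{Bin}(|N|(n-2),p)$, and so w.v.h.p.\ it equals $|N|d+O(Ld)$.

Now consider $G(n,p)$, whose expected degree is $2d$. Select each edge independently with probability $1/3$ and give it a uniformly random direction. Let $G_0$ be the resulting digraph, and let $G_1$ be the graph of the remaining edges. Each unordered pair contributes an independent indicator to $e_{G_0}(X,Y)$, so the proof of Claim~\ref{claim:split} shows that w.v.h.p.\ $G_0$ is a $(d/3)$-reservoir. For $1\le|X|\le n/2$, the expected number of edges of $G_1$ between $X$ and $V\setminus X$ is $\Omega(d|X|)$, and it is twice the expected number for $G_0$. By the Chernoff bound and a union bound, w.v.h.p.\ every cut contains at least as many edges of $G_1$ as of $G_0$.

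Direct $G_1$ arbitrarily for the moment. By the cut property and Hoffman's circulation theorem, there is a circulation $\psi$ that equals $1$ on $G_0$ and takes values in $[-1,1]$ on $G_1$. Share each edge $uv$ of $G_1$ between its ends, giving $(1+\psi(uv))/2$ to $u$ and $(1-\psi(uv))/2$ to $v$. A vertex $v$ of degree $\deg(v)$ in $G(n,p)$ receives $\deg(v)/2-\deg_{G_0}(v^+)$ in total. By the integrality of network flows, we can instead give each edge wholly to one end so that each total is rounded up or down. Redirect each edge of $G_1$ away from the end that receives it. Together with $G_0$, this gives an orientation $G$ in which
$$
\deg_G(v^+),\ \deg_G(v^-)\in\{\lfloor\deg(v)/2\rfloor,\lceil\deg(v)/2\rceil\}\qquad\text{for all }v.
$$

Now (A1) follows from the Chernoff bound. For (A2), fix a set $S$ of $\lceil L^4\rceil$ vertices. Their numbers of neighbours outside $S$ are independent, with expectation $2d-O(L^4)$. Each is at most $2\tau+4s+1$ with probability at most $\exp(-(2d-2\tau-5s)^2/(4d))\le L^3/n$, so~\eqref{eq:few} applies. For (A3), condition on the edges at a vertex and on their status in $G_0$. Let $N$ be its set of out-neighbours, or of in-neighbours, in $G_0$. Then $\sum_{v\in N}\deg(v)$ is a sum of independent variables in $[0,2]$ with expectation $|N|(2d+O(1))$. W.v.h.p.\ it equals $2d|N|+O(Ld)$, and (A3) follows.
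\end{proof}

Proposition~\ref{prop:pack} and Lemma~\ref{lem:admissible} give the packings in Theorem~\ref{thm:main} w.v.h.p.\ for each $m$, uniformly in $m$. The matching upper bounds were noted in the introduction. A union bound over the fewer than $n^2$ values of $m$ completes the proof of Theorem~\ref{thm:main}.

\medskip

Theorem~\ref{thm:pseudo} follows in the same way. A digraph as in that theorem is admissible with $d=D$ and $G_0=G$. For a graph, put $d=D/2$. If $|X|\le n/2$, then
$$
e_G(X,V\setminus X)=D|X|-e_G(X,X)\ge D|X|/3.
$$
So the construction in Lemma~\ref{lem:admissible} gives an orientation that contains a $(d/3)$-reservoir and has all in-degrees and out-degrees within $1/2$ of $d$. This orientation is admissible. In both cases w.v.h.p.\ $\kappa\le\tau<\lfloor d\rfloor$, and Proposition~\ref{prop:pack} gives $\kappa$ tours.

\section{Conclusion and open questions}

Theorem~\ref{thm:main} is best possible in both the number of colours and the size of the packing. It does not cover the range $m<n\log^{1000}n$, and we expect part~(i) to hold at every step. Our method cannot show this, since each path system is completed from its own random set of edges, and that set must have at least logarithmic degree.

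One can also ask about $q>n$ colours. If colour $c$ appears $N_c$ times, then $k$ edge-disjoint rainbow Hamilton cycles require $\sum_c\min\{k,N_c\}\ge kn$. Is this condition, together with the degree condition, a.a.s.\ sufficient? Finally, does part~(ii) remain true when the Hamilton path is replaced by any given spanning tree, or arborescence, of bounded degree?

\end{document}
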